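\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp displacement estimates near a Lagrangian 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a null-homologous Lagrangian 3-sphere in a closed symplectic 6-manifold, and let $L_\lambda$ be one of the standard tori close to it. We prove that a Hamiltonian which displaces $L_\lambda$ must oscillate by a definite amount on $S$ itself, and we show by examples that our bound is optimal. This strengthens an estimate of Y.~Sun and removes his assumptions on counts of holomorphic cylinders. The proof uses a parity invariant of Floer complexes that are defined only modulo some energy.
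\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold. For a Hamiltonian $G_t$, $t\in[0,1]$, with flow $\phi_G^t$, and a closed set $Z\subset X$, put
\[
\norm{G}_Z=\int_0^1\big(\max_Z G_t-\min_Z G_t\big)\,dt .
\]
We say that $G$ \emph{displaces} a Lagrangian submanifold $L$ if $\phi^1_G(L)\cap L=\emptyset$. The \emph{displacement energy} $\mathcal E_L$ is the infimum of $\norm G_X$ over such $G$. Chekanov \cite{Ch} bounded it from below by the least area of a holomorphic disk or sphere. Fukaya--Oh--Ohta--Ono \cite{FOOO,FOOO2} refined this bound by means of the torsion of Floer cohomology.

A Lagrangian 3-sphere $S$ in a 6-manifold is surrounded by a family of Lagrangian tori $L_\lambda$. They have been studied in the cotangent bundle \cite{CPU,OU}, in the flag manifold \cite{CKO} and in the quadric \cite{BP}. For a general $X$ in which $S$ is integrally null-homologous, Sun \cite[Theorem 1.4]{Su} showed that if $\lambda$ is small and $G$ displaces $L_\lambda$, then
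\begin{equation}\label{sun}
\norm G_X\ge E_5,\qquad \norm G_X+2\norm G_S\ge\min\{E_S+E_5-E_1,\ 2(E_5-E_1),\ E_+\}.
\end{equation}
Here $E_1$ is the area of the four local Maslov two disks, and $E_5$ is the next area at which a Maslov two count is nonzero. The numbers $E_+\ge E_S$ are thresholds below which unwanted curves are assumed to be absent. The theorem also makes assumptions on counts of holomorphic cylinders \cite[Condition 1.3]{Su}. As far as we know, \eqref{sun} is the only earlier estimate for these tori that involves $\norm G_S$.

The inequalities \eqref{sun} allow $\norm G_S$ to vanish. In this article we bound $\norm G_S$ on its own, with the best possible constant.

\subsection{Main results}
From now on $\dim X=6$ and $[S]=0$ in $H_3(X;\Z_2)$. On the cotangent bundle of the round unit sphere let $\rho=2\pi|p|$ and $U_R=\{\rho\le R\}$. Fix a Weinstein neighborhood $U_R\subset X$ of $S$. For $0<2\lambda<R$, the torus $L=L_\lambda$ is the intersection of $\{\rho=2\lambda\}$ with the zero level of the moment map of $T^2\subset SO(4)$. With this normalization $E_1=\lambda$.

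Let $J_Y$ be the complex structure of $T^*S^3$ as an affine quadric. A \emph{cylinder} always has one boundary circle on $L$ and the other on $S$. The Maslov index of a sphere is twice its Chern number. A sphere meeting $L$ or $S$ counts as a stable disk with a constant disk component.

\begin{condition}\label{cond}
The number $E$ is larger than $\lambda$, and there is a compatible almost complex structure $J$ with the following properties.
\begin{enumerate}
\item In every stable $J$-holomorphic disk on $L$, or cylinder, of total area less than $E$, each nonconstant component has positive Maslov index.
\item Every stable $J$-holomorphic disk on $S$ of area less than $E$ is constant.
\item The one-pointed disk count $n_\beta$ is even for each Maslov two class with $\lambda<\omega(\beta)<E$.
\item For some $R'\in(2\lambda,R]$, there is a path of compatible structures from $J$ to one that equals $J_Y$ on $U_{R'}$, along which all stable disks on $L$ and cylinders of area at most $\lambda$ stay in the interior of $U_{R'}$.
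\end{enumerate}
\end{condition}

Item (4) says that $\lambda$ is small: by the monotonicity lemma, it holds for any fixed $J$ and all small $\lambda$. Let $\hbar=\hbar_\lambda\in[0,\infty]$ be the supremum of the numbers $E$ satisfying Condition \ref{cond}, with $\sup\emptyset=0$.

\begin{theorem}\label{main}
If $G$ displaces $L_\lambda$, then $\norm G_X\ge\hbar$. If moreover $\hbar>2\lambda$, then
\[
\norm G_S\ \ge\ \hbar-\lambda .
\]
In particular $\norm G_X+2\norm G_S\ge 3\hbar-2\lambda$, and no Hamiltonian isotopy preserving $S$ displaces $L_\lambda$.
\end{theorem}

The first inequality is essentially known \cite{FOOO,Su}; the second is the new one. Let us compare it with \eqref{sun}. Under \cite[Condition 1.1]{Su}, our items (1) and (2) hold with $E=E_S$, and (3) holds with $E=E_5$. Hence for small $\lambda$, and without \cite[Condition 1.3]{Su},
\[
\norm G_S\ge\min\{E_S,E_5\}-E_1 .
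\]
Adding twice this to the first inequality of \eqref{sun} gives a strictly larger bound than the second. When $E_S\ge E_5$, the bound $2E_5-2E_1$ becomes $3E_5-2E_1$.

Condition \ref{cond} serves only to define $\hbar$ and does not restrict $X$, as the next result shows.

\begin{theorem}\label{radius}
If $0<\lambda<R/4$, then $\hbar\ge R-2\lambda>2\lambda$. Consequently every $G$ that displaces $L_\lambda$ satisfies $\norm G_X\ge R-2\lambda$ and $\norm G_S\ge R-3\lambda$.
\end{theorem}

Neither constant in the two inequalities of Theorem \ref{main} can be improved. Write $S^2(A)$ for a sphere of area $A$.

\begin{theorem}\label{sharp}
The manifold $S^2(4A)\times S^2(4A)\times S^2(A)$ contains a null-homologous Lagrangian sphere such that, for all small $\lambda$,
\[
\mathcal E_{L_\lambda}=\hbar=A-\lambda,\qquad \inf\norm G_S=\hbar-\lambda,\qquad \inf\big(\norm G_X+2\norm G_S\big)\le3\hbar-\lambda .
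\]
The infima are over all $G$ that displace $L_\lambda$.
\end{theorem}

\begin{remark}
For Hamiltonians that displace $S$ itself, the inequality $\norm G_S\ge\mathcal E_S$ is elementary and is due to Usher \cite[Section 1]{U}. His argument does not apply to $L_\lambda$, which is disjoint from $S$. Note also that a Hamiltonian which is constant on $S$ preserves $S$. So the function with $\norm H_S=0$ considered in \cite[Section 6.3]{Su} does not displace $S$, and there is no conflict with our bounds.
\end{remark}

We take from \cite{Su} the idea of combining a 4-chain bounded by $S$ with strips that have a hole on $S$. In \cite{Su} these curves deform the differential. We use them only to produce one null-homotopy, for Hamiltonians that vanish near $S$. This null-homotopy allows us to define a parity which survives arbitrarily long isotopies in $X\setminus S$, although the Floer complex exists only modulo some energy.

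Such truncated complexes go back to \cite{Ch}. Non-displaceability was derived from low-area curves, by a different method, by Tonkonog--Vianna \cite{TV}. The finite summand that carries our parity is analogous to the finite rank pushforward of a matrix factorization in \cite{DM}.

\subsection{Future questions}
We do not settle the following two points.

\begin{question}
Does $\norm G_S\ge\hbar-\lambda$ hold also in the remaining range $\lambda<\hbar\le2\lambda$?
\end{question}

Our restriction comes from the algebra in Section 4.

\begin{question}
In Theorem \ref{sharp}, the infimum of $\norm G_X+2\norm G_S$ lies between $3\hbar-2\lambda$ and $3\hbar-\lambda$. What is its value?
\end{question}

The article is organized as follows. Section 2 describes the local model and the analytic setting. Section 3 constructs the Floer complex and the null-homotopy. Section 4 defines the parity. The three theorems are proved in Section 5.

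\section{Preliminaries}

\subsection{The local tori}
Identify $T^*S^3$, in the usual equivariant way, with
\[
Y=\{x_1y_1+x_2y_2=1\}\subset\C^4,\qquad S=\{y_1=\bar x_1,\ y_2=\bar x_2\}.
\]
The function $\rho$ is an increasing function of $\sum_j(|x_j|^2+|y_j|^2)$. The torus $T^2$ acts by $(e^{i\theta_j}x_j,e^{-i\theta_j}y_j)$, and the zero level of its moment map is $\{|x_1|=|y_1|,\ |x_2|=|y_2|\}$. Put $\zeta=x_1y_1$. Inside the zero level, $S$ is the preimage of $[0,1]$, and $L$ is the preimage of an ellipse with foci $0$ and $1$.

The winding numbers of $(\zeta,x_1,x_2)$ identify $H_1(L)$ with $\Z^3$. We write $z^\gamma$ for the corresponding monomial in $z=(z_0,z_1,z_2)$. If $\zeta$ winds $k$ times along the boundary of $\beta\in H_2(Y,L)$, then
\begin{equation}\label{mono}
\omega(\beta)=k\lambda,\qquad \mu(\beta)=2k .
\end{equation}
Indeed, the Liouville form vanishes on the $T^2$-orbits in $L$, and a lifted closed geodesic in $L$ has $k=2$ and action $2\lambda$. The Maslov index is read off from the volume form $d\zeta\wedge d\log x_1\wedge d\log x_2$.

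Since $\pi_1(S)=\pi_2(S)=0$, a boundary circle on $S$ can be capped in $S$, uniquely up to homotopy. In this way we regard cylinders as disk classes.

Consider the semialgebraic set
\[
K_0=\{\zeta\in[0,1],\ |x_1|=|y_1|,\ |x_2|\ge|y_2|\}\ \cup\ \{y_2=0,\ |x_1|\ge|y_1|\}.
\]
The projection to $(x_1,x_2)$ maps it homeomorphically onto $\{|x_1|^2+|x_2|^2\ge1\}$. So $K_0$ is a locally finite 4-chain with boundary $S$, and it is disjoint from $L$.

The Thom isomorphism gives $H_4(X,X\setminus\operatorname{int}U_R;\Z_2)=0$. Since $[S]=0$, the cycle $K_0\cap\partial U_R$ therefore bounds in $X\setminus\operatorname{int}U_R$. Add such a bounding chain to $K_0\cap U_R$, and approximate the result by smooth simplices. We obtain a mod 2 chain $K$ with $\partial K=S$ and $K\cap L=\emptyset$.

\begin{lemma}\label{local}
The following holds in $(Y,J_Y)$.
\begin{enumerate}
\item The Maslov two disks on $L$ form four regular families, with counts $1$ and boundary monomials $z_0z_1^iz_2^j$, where $i,j\in\{0,1\}$.
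\item These disks miss $S$. Their intersection number with $K_0$ is odd if $i=j=0$, and zero otherwise.
\item There are no cylinders of Maslov index two.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is known \cite{CPU}; we recall the argument. On a Maslov two disk, $\zeta$ is a biholomorphism onto the region bounded by the ellipse. So for each $j$ exactly one of $x_j,y_j$ has a zero, and that zero is simple. Then $x_j/y_j$ or its inverse is an automorphism of the unit disk with a prescribed zero. Each of the four choices gives one $T^2$-orbit of disks. They are regular because the $T^2$-action trivializes their normal bundles.

In the interior of such a disk $|x_1|\ne|y_1|$. So the disk misses $S$ and the first piece of $K_0$. It meets the second piece exactly when both $y_1$ and $y_2$ have a zero, and then it does so once and transversally. This proves (2).

On a Maslov two cylinder, the argument principle shows that $\zeta$ takes each small non-real value exactly once. The function $x_1/y_1$ has modulus one on both boundary circles, so it extends by reflection to a meromorphic function on the doubled torus. If it is constant, then $\zeta$ is a multiple of $x_1^2$ and has even winding number along the boundary on $L$, which is false. Otherwise it has degree at least two. Its zeros and poles inside the cylinder then number at least two in total, with multiplicity. They are zeros of $\zeta$, so $\zeta$ takes small values at least twice. This contradiction proves (3).
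\end{proof}

\subsection{Moduli spaces}\label{conv}
Fix $E\in(\lambda,\hbar)$, and a structure $J$ that satisfies Condition \ref{cond} for some larger number. By Gromov compactness for bordered curves \cite{Liu}, items (1), (2) and (4) persist with the bound $E$ under small perturbations, including domain-dependent ones.

We may therefore assume that all simple $J$-spheres, and all simple $J$-disks on $L$, are regular. As $\dim X=6$, no $J$-sphere then has negative Chern number, and those of Chern number zero sweep out a set of codimension four. By item (1) and Lazzarini's decomposition theorem \cite{La}, Maslov two disks of area less than $E$ are simple. Their number $n_\beta$ through a generic point of $L$ is well defined modulo 2.

By item (1) and compactness, $L$ has a neighborhood $\mathcal N$, disjoint from $S$, with the following property. For every structure near $J$, all spheres of area less than $E$ that meet $\mathcal N$ have positive Chern number. We use only domain-dependent structures that are close to $J$, and equal to $J$ outside $\mathcal N$ and along the boundary on $L$.

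All our curves pass through $\mathcal N$, so generic choices of this kind make the moduli spaces regular and the evaluation maps transverse \cite{FHS,MS,Se}. Every sphere bubble has $c_1\ge0$, and is $J$-holomorphic if $c_1=0$. Thus the usual semipositive dimension count \cite{MS} excludes sphere bubbles from moduli spaces of dimension at most one. All counts are modulo 2, so no orientations are needed.

We use the standard gluing theorems for strip breaking and for boundary nodes \cite{BC,Se}. We also use gluing at an interior node, in the following form; see \cite[Proposition 3.8.27 and Section 7.4.1]{FOOO} and \cite[Section 4.2]{ES}.

\begin{itemize}
\item[(G)] Let $u$ be an isolated, transversally cut out solution with an interior marked point mapped to $S$. Attach a constant disk on $S$ at this point. The resulting nodal curve is the limit of exactly one end of the one-dimensional moduli space in which the marked point is replaced by a hole with boundary on $S$.
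\end{itemize}

The same $u$ is exactly one boundary point of the moduli space in which the marked point is mapped to $K$. Hence these two ends cancel.

\subsection{Two potential functions}
For $m\in[0,1)$ let $C_m=\{m\le|\sigma|\le1\}\subset\C$, and choose generic structures $J^m_\sigma$ on these domains. Let $\beta$ be a Maslov two class of area less than $E$. Let $\mathcal B(\beta)$ be the union of two spaces of holomorphic curves in this class:
\begin{itemize}
\item disks $u:C_0\to X$ with boundary on $L$ and $u(0)\in K$;
\item pairs $(m,u)$ with $m>0$, where $u:C_m\to X$ has outer boundary on $L$ and inner boundary on $S$.
\end{itemize}
Both have dimension three. Let $v_\beta\in\F$ be the number of elements for which $u(1)$ is a given generic point of $L$.

This number does not depend on the point. To see this, consider the elements for which $u(1)$ lies on a generic path in $L$. The parameter $m$ stays away from $1$ because $L\cap S=\emptyset$. By Condition \ref{cond}(1) and (2), a limit curve has only one nonconstant component. Since $K\cap L=\emptyset$, this rules out bubbling, except for a sphere of Chern number one attached at the center of a constant disk. Such spheres meet $L$ in a one-dimensional set, which the path avoids. The remaining ends cancel by (G).

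Define
\[
W(z)=\sum_\beta n_\beta T^{\omega(\beta)}z^{\partial\beta},\qquad V(z)=\sum_\beta v_\beta T^{\omega(\beta)}z^{\partial\beta},
\]
where the sums run over Maslov two classes of area less than $E$.

\begin{lemma}\label{pot}
With coefficients in $\F$, we have $W=T^\lambda z_0(1+z_1)(1+z_2)$, and $V=T^\lambda z_0$ up to terms with higher powers of $T$.
\end{lemma}

\begin{proof}
Along the path in Condition \ref{cond}(4), all curves of area at most $\lambda$ lie in $U_{R'}$. There $\omega$ is exact and \eqref{mono} holds, so these curves have area exactly $\lambda$ and cannot bubble. By cobordism and (G), the terms of order at most $\lambda$ in $W$ and $V$ can be computed with $J_Y$. They are given by Lemma \ref{local}. The other terms of $W$ vanish by Condition \ref{cond}(3).
\end{proof}

\section{A Floer complex with two local systems}

\subsection{Definition of the complex}
Take a generic pair $(H,J_t)$ with $J_0=J_1=J$. Here generic includes the following: the chords of $H$ from $L$ to $L$ are nondegenerate, they avoid $K$ and the spheres of Chern number at most one, and their endpoints are generic points of $L$. If $H$ vanishes near $S$, this can be arranged by a perturbation away from $S$.

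Let $C(H)$ be the free module generated by the chords over the ring
\[
\F[z^{\pm1},z'^{\pm1}][T^\gamma:\gamma\ge0],
\]
where $z'=(z_0',z_1',z_2')$ is a second set of variables. It is $\Z_2$-graded because $L$ is orientable. Join the endpoints of the chords to a base point by paths in $L$. Consider solutions $u:\mathbb R\times[0,1]\to X$ of
\begin{equation}\label{floer}
\partial_\tau u+J_t(\partial_tu-X_{H_t})=0
\end{equation}
with boundary on $L$. The two boundary lines, with their boundary orientations, define classes $\partial_0u,\partial_1u\in H_1(L)$. Give $u$ the weight
\begin{equation}\label{weight}
T^{E(u)}z^{\partial_0u}z'^{\,\partial_1u},\qquad E(u)=\int|\partial_\tau u|^2 .
\end{equation}
The operator $d$ counts solutions of index one with $E(u)<E$, modulo translation, with these weights. Its matrix entries are finite sums.

Write $\varphi\simeq\psi$ if $\varphi+\psi=dh+hd$ for some $h$. Call two such modules \emph{$\delta$-close} if there are even maps $f$ and $g$ between them, commuting with $d$, such that $gf\simeq T^\delta$ and $fg\simeq T^\delta$. We use the same terms modulo a given power of $T$.

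\begin{proposition}\label{standard}
The following holds modulo $T^E$.
\begin{enumerate}
\item $d^2=(W(z)+W(z'))\cdot\mathrm{id}$.
\item If $\norm{H-H'}_X\le\delta$, then $C(H)$ and $C(H')$ are $\delta$-close.
\end{enumerate}
\end{proposition}

\begin{proof}
These are the arguments of \cite{Oh1} and \cite{Ch,FOOO2}. Below energy $E$, each disk bubble has Maslov index at least two. So the ends of the space of index two strips are broken strips, and stationary strips with one Maslov two disk attached on either side. This gives (1).

For (2), use linear interpolation between $H$ and $H'$. With the appropriate sign convention, the energy of a continuation solution is at most its topological energy plus $\int_0^1\max(H'_t-H_t)\,dt$. Use this sum as the exponent of $T$, and count the solutions for which it is less than $E$. Do the same in the opposite direction. The two shifts add up to $\norm{H-H'}_X$, and the same total shift bounds the energy in the usual homotopy from a composition to the identity. A disk bubble would leave a principal component in a regular moduli space of negative dimension. Finally multiply $g$ and the homotopies by $T^{\delta-\norm{H-H'}_X}$.
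\end{proof}

\subsection{Strips with one hole}
The next statement is the only place where the behavior of $H$ near $S$ matters.

\begin{proposition}\label{hole}
If $H$ vanishes near $S$, then $(V(z)+V(z'))\cdot\mathrm{id}\simeq0$ on $C(H)$ modulo $T^E$.
\end{proposition}

\begin{proof}
For $r\in(0,1)$, identify the strip conformally with the unit disk minus two boundary points, sending $(0,r)$ to $0$ and the positive end to $1$. Let $\Sigma_{r,m}$ be the part of the strip that corresponds to $C_m$. As $r\to0$ or $r\to1$, it degenerates to $C_m$ attached, at the point $1$, to the lower or the upper boundary of a strip.

Choose structures on $\Sigma_{r,m}$ that equal $J_t$ on the ends and are consistent with these degenerations \cite[Section 9]{Se}. In the limit they are $J^m_\sigma$ on $C_m$ and $J_t$ on the strip, and the Hamiltonian term tends to zero on $C_m$.

We consider solutions of \eqref{floer}, for these structures, of two kinds:
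\begin{itemize}
\item pairs $(r,u)$, where $u$ is defined on $\Sigma_{r,0}$ and $u(0,r)\in K$;
\item triples $(r,m,u)$ with $m>0$, where $u$ is defined on $\Sigma_{r,m}$ and maps the inner circle to $S$.
\end{itemize}
In both cases the outer boundary lies on $L$. Since $H$ vanishes on $S$, the inner circle contributes nothing to the energy identity. So the weight \eqref{weight} depends only on the class of the capped strip, and it is multiplicative under gluing.

Let $\nu$ be the index of that class. The first space has dimension $\nu+1-2$. For the second, the hole lowers the Fredholm index by three and there are two parameters. So both spaces have dimension $\nu-1$. No solution is independent of $\tau$, since the chords avoid $K$. Let $\xi$ count the solutions of both kinds with $\nu=1$ and energy less than $E$.

We first check that $m$ stays away from $1$. The map $v=(\phi_H^t)^{-1}u$ has Dirichlet energy at most a constant times $E(u)$. It sends the inner circle to $S$, and the outer circle to $L\cup(\phi^1_H)^{-1}(L)$. These sets have distance $c>0$, because the flow fixes $S$. The Cauchy--Schwarz inequality along the radii of $C_m$ gives $\int|dv|^2\ge2\pi c^2/\log(1/m)$, which proves the claim.

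Now consider a limit of solutions with $\nu\le2$. There are no sphere bubbles, by Section \ref{conv}, and no bubbles on $S$, by Condition \ref{cond}(2). By regularity and Condition \ref{cond}(1), the other components have the following indices.
\begin{itemize}
\item A nonstationary Floer strip has index at least one. So does a strip carrying the hole or the marked point.
\item A strip whose marked point lies on $S$ has index at least two.
\item A disk or cylinder bubble has index at least two. This includes a bubble carrying the marked point, which is nonconstant because $K\cap L=\emptyset$.
\end{itemize}
Hence the spaces with $\nu=1$ are finite. The spaces with $\nu=2$ are one-dimensional, and have only the following ends.
\begin{enumerate}
\item The strip breaks into two pieces of index one. These ends give $d\xi+\xi d$.
\item The marked point reaches $\partial K=S$, or $m\to0$. These ends cancel in pairs by (G).
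\item $r\to0$. The limit is the stationary strip at a chord $x$, together with an element of some $\mathcal B(\beta)$ with $u(1)=x(0)$. These ends give $V(z)\cdot\mathrm{id}$.
\item $r\to1$. In the same way, these ends give $V(z')\cdot\mathrm{id}$.
\end{enumerate}
The number of ends with any given weight is even, and the proposition follows.
\end{proof}

\section{A parity invariant}

In this section a \emph{complex} is a free $\Z_2$-graded module with an odd operator $d$ such that $d^2=0$. We use $\pi$ as a formal variable, in the role of $T$, and put $k_n=\F[\pi]/(\pi^n)$. Fix integers $l\ge0$ and $n>2l$.

\begin{lemma}\label{split}
Let $N$ be a complex over $k_n$, of any rank. Then $N/\pi^{n-l}=P\oplus Q$ as complexes over $k_{n-l}$, where $P$ is a direct sum of complexes of the form $x\mapsto\pi^jy$ with $0\le j\le l$, and the differential of $Q$ is divisible by $\pi^{l+1}$.
\end{lemma}

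\begin{proof}
Every map of free $k_n$-modules has a diagonal form. Indeed, split its reduction modulo $\pi$ as an isomorphism plus zero, and lift the bases, using that $\pi$ is nilpotent. Clear the off-diagonal blocks by means of the invertible block. The remaining block is divisible by $\pi$, and we repeat.

Apply this to $d^0:N^0\to N^1$. We get $N^i=P^i\oplus M^i$, with $d^0$ block diagonal. On $P^0$ it is diagonal with entries $\pi^j$, $j\le l$, and on $M^0$ it is divisible by $\pi^{l+1}$.

The identity $d^1d^0=0$ shows that $d^1|_{P^1}$ is divisible by $\pi^{n-l}$. The identity $d^0d^1=0$ shows the same for the $P^0$-component of $d^1$. So $N/\pi^{n-l}$ splits. Since $d^0$ is block diagonal, the two $M$-blocks still compose to zero over $k_n$, in both orders. Hence we can apply the same step to the $M$-block of $d^1$, with no further loss of precision.
\end{proof}

Let $B=\F[[s_0,s_1,s_2]]$ and $B_n=B[\pi]/(\pi^n)$. The ring $B_n$ is local and Noetherian, and it is free over $k_n$.

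\begin{definition}
A complex $N$ of finite rank over $B_n$ is \emph{$l$-confined} if $\pi^lg_i\simeq0$ on $N$ for some elements $g_0,g_1,g_2$ which, together with $\pi$, generate the maximal ideal. Its \emph{parity} is
\[
\iota(N)=\dim_{\F}\pi^lH(N/\pi^{l+1})\pmod 2 .
\]
\end{definition}

The module $\pi^lH(N/\pi^{l+1})$ is finitely generated over $B_n$ and is killed by the maximal ideal. So its dimension is finite.

\begin{proposition}\label{parity}
Let $N$ and $N'$ be $l$-confined.
\begin{enumerate}
\item If $N$ and $N'$ are $\delta$-close and $2l+\delta<n$, then $\iota(N)=\iota(N')$.
\item If $\pi^e\simeq0$ on $N$ and $e<n-l$, then $\iota(N)=0$.
\item If $\dim H(N/\pi)=1$, then $\iota(N)=1$.
\end{enumerate}
Moreover, on any complex over $k_n$ with $\dim H(N/\pi)=1$, the relation $\pi^e\simeq0$ implies $e\ge n$.
\end{proposition}

\begin{proof}
Regard $N$ as a complex over $k_n$ and apply Lemma \ref{split}. On $P$ we have $\pi^l\simeq0$, and the differential of $Q/\pi^{l+1}$ vanishes. So $\pi^lH(N/\pi^{l+1})\cong Q/\pi$. Thus $Q$ has finite rank, and $\iota(N)=\rank Q$ modulo 2. We work over $k_{n-l}$. On $Q$, homotopic maps have the same trace, since $\tr(dh+hd)=2\tr(dh)=0$.

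For (1), let $f_Q:Q\to Q'$ and $g_Q:Q'\to Q$ be the components of $f$ and $g$. The $Q$-component of $gf$ differs from $g_Qf_Q$ by a map that factors through $P'$, where $\pi^l\simeq0$. Hence $\pi^lg_Qf_Q\simeq\pi^{l+\delta}$, and likewise $\pi^lf_Qg_Q\simeq\pi^{l+\delta}$. Taking traces gives
\[
\pi^{l+\delta}\rank Q=\pi^l\tr(g_Qf_Q)=\pi^l\tr(f_Qg_Q)=\pi^{l+\delta}\rank Q' .
\]
Since $l+\delta<n-l$, the two ranks have the same parity.

For (2), we have $\pi^e\simeq0$ on the summand $Q$. So $\pi^e\rank Q=0$ in $k_{n-l}$, and $\rank Q$ is even.

For (3), the dimension of $H(N/\pi)$ equals $\rank Q$ plus twice the number of summands of $P$ with $j\ge1$. So $\rank Q=1$.

For the last assertion, apply Lemma \ref{split} with $l=0$. Then $Q$ has rank one over $k_n$, and all odd operators on it vanish. So $\pi^e=0$ in $k_n$.
\end{proof}

\begin{remark}\label{real}
We will apply Proposition \ref{parity} with real powers of $T$ in place of integer powers of $\pi$. This is legitimate because each application involves finitely many matrices and congruences, with finitely many exponents. Let $\Gamma$ be the $\mathbb Q$-span of these exponents and of the constants involved. A $\mathbb Q$-linear map $\Gamma\to\mathbb Q$ close to the inclusion preserves all equalities, and any given finite set of strict inequalities. A positive multiple $\kappa$ of this map is integral on the exponents and constants. The substitution $T^\gamma\mapsto\pi^{\kappa(\gamma)}$ then preserves all the hypotheses.
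\end{remark}

\section{Estimates of displacement energy}

Fix $E\in(\lambda,\hbar)$ as in Section \ref{conv}. Let $N(H)$ be obtained from $C(H)$ by the substitution
\begin{equation}\label{sub}
z=(1+s_0,\ 1,\ 1+s_2),\qquad z'=(1,\ 1+s_1,\ 1),
\end{equation}
with values in $B$. In characteristic two, Lemma \ref{pot} gives $W(z)=W(z')=0$. So $N(H)$ is a complex modulo $T^E$.

\begin{lemma}\label{conf}
If $H$ vanishes near $S$, then $T^\lambda g_i\simeq0$ on $N(H)$ modulo $T^E$, where
\[
g_0=T^{-\lambda}(V(z)+V(z')),\qquad g_1=s_1,\qquad g_2=(1+s_0)s_2 .
\]
Modulo positive powers of $T$, these three elements generate the maximal ideal of $B$.
\end{lemma}

\begin{proof}
For $g_0$ this is Proposition \ref{hole}. Next, differentiate the identity in Proposition \ref{standard}(1) with respect to $z_2'$ and with respect to $z_1$. This shows that $T^\lambda z_0'(1+z_1')$ and $T^\lambda z_0(1+z_2)$ are null-homotopic. Under \eqref{sub} they become $T^\lambda g_1$ and $T^\lambda g_2$. Finally, the constant term of $g_0$ with respect to $T$ is $s_0$, by Lemma \ref{pot}.
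\end{proof}

\begin{lemma}\label{start}
For every small $\epsilon>0$ there are a generic $H^0$, vanishing near $S$, with $\norm{H^0}_X<\epsilon$, and a complex $N_*$ modulo $T^{E-\epsilon}$, with the following properties. The complex $N_*$ is $\epsilon$-close to $N(H^0)$, and its reduction modulo positive powers of $T$ has one-dimensional homology over $\F$.
\end{lemma}

\begin{proof}
Let $H^0$ be a $C^2$-small extension of a Morse function on $L$, supported near $L$. We use Oh's thick--thin decomposition \cite{Oh2}. There is a constant $c>0$, independent of the small function $H^0$, such that every strip either has energy at least $c$ or stays in a Weinstein neighborhood of $L$. The strips of the second kind, called thin, compute the homology of $L$.

A thin strip from $x$ to $y$ has energy $a(y)-a(x)$, where $a$ is the local action. We may assume that $0\le a\le\epsilon<c$. Put $\Theta x=T^{a(x)}x$, and define $N_*$ by the differential $\Theta^{-1}d\,\Theta$. Thin strips now have exponent zero, and all other strips have positive exponent. The maps $\Theta$ and $T^\epsilon\Theta^{-1}$ show that the two complexes are $\epsilon$-close.

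Thin strips satisfy $\partial_1u=-\partial_0u$, if the two base paths of each chord are chosen to agree. So the reduction of $N_*$ computes the homology of the 3-torus with coefficients in $B$ and monodromy $z/z'$. This is the Koszul homology of the three elements $z_i/z_i'-1$. By \eqref{sub} they form a regular system of parameters of $B$, so the homology is $\F$.
\end{proof}

We now prove Theorem \ref{main}. Let $G$ displace $L$. It has no chords, so $N(G)=0$.

\subsection{First estimate, for $\norm G_X$}
Suppose that $\norm G_X+3\epsilon<E$ for some small $\epsilon>0$. By Proposition \ref{standard}(2) and Lemma \ref{start}, the complex $N_*$ is $e$-close to zero modulo $T^{E-\epsilon}$, where $e=\norm G_X+2\epsilon$. That is, $T^e\simeq0$ on $N_*$. Since $e<E-\epsilon$, this contradicts the last assertion of Proposition \ref{parity}. Letting $E\to\hbar$ gives $\norm G_X\ge\hbar$.

\subsection{Second estimate, for $\norm G_S$}
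Let $2\lambda<E<\hbar$, and suppose that $\norm G_S<E-\lambda$. Choose a small $\epsilon>0$ with
\[
2\lambda+4\epsilon<E,\qquad \norm G_S+3\epsilon<E-\lambda .
\]
Put $n=E-\epsilon$, $l=\lambda+\epsilon$ and $e=\norm G_S+\epsilon$. Then $2l+\epsilon<n$ and $e<n-l$.

Fix a point $p\in S$. Let $\chi:X\to[0,1]$ equal $1$ near $S$, and set
\[
H_t=(1-\chi)(G_t-G_t(p)).
\]
This Hamiltonian vanishes near $S$. Up to a function of $t$, the difference $G_t-H_t$ equals $\chi\cdot(G_t-G_t(p))$. So $\norm{G-H}_X<e$ if $\chi$ is supported close enough to $S$.

Subdivide the segment from $H^0$ to $H$, and perturb the division points. We get generic Hamiltonians $H^0,H^1,\dots,H^M$, all vanishing near $S$, such that
\[
\norm{H^{j+1}-H^j}_X<\epsilon,\qquad \norm{G-H^M}_X<e .
\]
Work modulo $T^n$. Each $N(H^j)$ is $l$-confined by Lemma \ref{conf}. So is $N_*$, because it is $\epsilon$-close to $N(H^0)$. Consecutive members of the sequence
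\[
N_*,\ N(H^0),\ N(H^1),\ \dots,\ N(H^M)
\]
are $\epsilon$-close. By Proposition \ref{parity}(3) and (1), all of them have parity one. No precision is lost along the sequence, since Lemma \ref{conf} applies to each $H^j$ separately.

On the other hand, $N(H^M)$ is $e$-close to $N(G)=0$. So $T^e\simeq0$ on it, and its parity is zero by Proposition \ref{parity}(2). This contradiction shows that $\norm G_S\ge E-\lambda$, and we let $E\to\hbar$.

Finally, if an isotopy preserves $S$, then each $G_t$ is constant on $S$, so $\norm G_S=0$. This completes the proof of Theorem \ref{main}. \qed

\subsection{An estimate by the size of the neighborhood}
We prove Theorem \ref{radius}. Write the Liouville form away from $S$ as $\rho\alpha$. All Reeb orbits of $\alpha$ have period one. Given $E\in(\lambda,R-2\lambda)$, choose $2\lambda<R_0<R_1<R_2<R$ and $\epsilon>0$ with $(1-\epsilon)(R-R_2)>E$.

Take $J=J_Y$ on $U_{R_1}$, and take $J$ cylindrical on $\{R_2\le\rho\le R\}$. Interpolate between them so that $d\rho\circ J=-h(\rho)\alpha$, with $h>0$, on $U_R\setminus S$. The structure $J_Y$ has this form. Then the maximum principle holds for $\rho$.

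Let $u$ be a holomorphic sphere, disk or cylinder of area less than $E$, with boundary on $L\cup S$. Suppose that it meets $U_{R_0}$ but is not contained in it. By the maximum principle it reaches $\partial U_R$. For $c\in[R_2,R]$ put
\[
I(c)=\int_{u^{-1}(\rho=c)}u^*\alpha .
\]
This function is nondecreasing, because $u^*d\alpha\ge0$ in the cylindrical region.

Now stretch the neck in this region. By SFT compactness \cite{BEHWZ}, a sequence of such curves breaks along a nonempty set of Reeb orbits, of total period at least one. So for a long enough neck, every such $u$ has $I(R)\ge1-\epsilon$. Its area is then at least
\[
R\,I(R)-R_2\,I(R_2)\ge(R-R_2)\,I(R)>E,
\]
which is a contradiction.

Stable curves are connected. So for this $J$, all stable disks and cylinders of area less than $E$ lie in $U_{R_0}$. There $\omega$ and $S$ are exact, and \eqref{mono} holds. This gives Condition \ref{cond}, with $R'=R_1$ and the constant path. Hence $\hbar\ge R-2\lambda$, and the rest follows from Theorem \ref{main}. \qed

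\subsection{Examples where the estimates are attained}
We prove Theorem \ref{sharp}. Here $\pi$ is again the number. Let $D(a)\subset\C$ be the open disk of area $a$. Embed $D(2A)$ in each factor $S^2(4A)$, with coordinates $v_1$ and $v_2$. Write $S^2(A)=\C P^1$, with coordinates $[w_1:w_2]$. Let $J$ be a product complex structure that is standard in these coordinates. We use the Lagrangian sphere of \cite{ALP},
\[
S=\{\pi|v|^2=A,\ [w_1:w_2]=[\bar v_1:\bar v_2]\}.
\]
It is null-homologous because $H_3(X)=0$.

The torus $T^2$ acts by $(e^{i\theta_j}v_j,e^{-i\theta_j}w_j)$, with moment map $\pi|v_j|^2-A|w_j|^2/|w|^2$. The reduced space at level zero is a sphere of area $A$. Away from its poles it has coordinates
\[
q=\pi|v_1|^2\in(0,A),\qquad \vartheta=\arg\frac{v_1w_1}{v_2w_2},
\]
and area form $dq\wedge d\vartheta/2\pi$. The sphere $S$ lies over the arc $\vartheta=0$ joining the poles.

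Choose a small $T^2$-equivariant Weinstein neighborhood $U_R$. Then $L$ lies over a loop that surrounds this arc and encloses area $\lambda$. Equivalently, the loop bounds a disk of area $A-\lambda$ in the rectangle $\{0<q<A,\ 0<\vartheta<2\pi\}$.

\smallskip
\emph{Step 1: the bound $\hbar\ge A-\lambda$.}
All spheres, and all disks on $S$, have area in $A\Z$. Consider a holomorphic disk or cylinder of area less than $A$. Its boundary has $v_j\in\overline{D(A)}$. If $v_j$ left this disk, it would cover the whole complement, which has area $3A$. So the curve lies in $\C^2\times\C P^1$. Its class is $\beta_0+j[\C P^1]$, where $\beta_0\in H_2(U_R,L)$ has some winding number $k$ as in \eqref{mono}.

The function $\eta=v_1w_1/(v_1w_1+v_2w_2)$ is a complex coordinate on the reduced sphere, and $\eta(S)=[0,1]$. Its polar divisor misses $U_R$ if $R$ is small, and has intersection number $j$ with our curve. Choose a value $c\notin[0,1]$ inside the loop $\eta(L)$. The divisor $\{\eta=c\}$ misses $L\cup S$, and has intersection number $k+j$ with our curve. So $j\ge0$ and $k+j\ge0$. Moreover
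\[
\omega=(k+j)\lambda+j(A-\lambda),\qquad \mu=2(k+j)+2j .
\]
Thus the curve has positive Maslov index, and if its Maslov index is two, its area is $\lambda$ or $A-\lambda$. So for small $\lambda$, Condition \ref{cond} holds with $E=A-\lambda$.

\smallskip
\emph{Step 2: displacing with small $\norm G_X$.}
Fix $A-\lambda<a<b<A$. Compactly supported Hamiltonian isotopies of the rectangle lift to isotopies of $X$ supported away from $S$. Conjugation by such a lift preserves both norms. So we may assume that the loop lies in $\{q<a\}$, that is, $v_1(L)\subset D(a)$.

For small $\epsilon>0$, choose an area-preserving chart $(x,y)$ on the first factor $S^2(4A)$, containing $[-\epsilon,2A]\times[-\epsilon,1+\epsilon]$, such that
\[
D(a)\subset(0,b)\times(0,1),\qquad [0,A-\epsilon]\times[0,1]\subset D(A).
\]
Such a chart exists because nested pairs of disks are classified by their areas. Orient it so that the Hamiltonian $y$ generates unit translation in $x$.

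Let $g$ be a function on this factor with values in $[-\epsilon,1+\epsilon]$, equal to $y$ on $[0,2b]\times[0,1]$. Then $bg(v_1)$ displaces $L$, and its norm is at most $b(1+2\epsilon)$. Hence $\mathcal E_L\le A-\lambda$. Together with Step 1 and Theorem \ref{main}, this gives $\mathcal E_L=\hbar=A-\lambda$.

\smallskip
\emph{Step 3: displacing with small $\norm G_S$.}
Let $f$ be compactly supported in $D(A)$, with values in $[-\epsilon,1+\epsilon]$, and equal to $y$ on $[0,A-\epsilon]\times[0,1]$. On the part of $S$ where $v_1\in D(A)$, we have $w_2\neq0$ and $v_1=v_2\bar w_1/\bar w_2$. Multiply $f(v_2\bar w_1/\bar w_2)$ by a cutoff function of $(v_2,w)$. This gives a smooth function $\tilde f(v_2,w)$, with values in $[-\epsilon,1+\epsilon]$, which agrees with $f(v_1)$ on $S$.

Put $b'=A-\epsilon-b$. The Hamiltonian
\[
b'\big(f(v_1)-\tilde f(v_2,w)\big)
\]
vanishes on $S$. Since $\tilde f$ does not depend on $v_1$, its flow translates the set $v_1(L)$ by $b'$. Follow it by the flow of $(b-b')g(v_1)$. The total translation is $b$, so the concatenation $G$ displaces $L$. It satisfies
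\[
\norm G_S\le(b-b')(1+2\epsilon),\qquad \norm G_X\le(b+b')(1+2\epsilon).
\]
As $b\to A-\lambda$ and $\epsilon\to0$, these bounds tend to $A-2\lambda=\hbar-\lambda$ and $A=\hbar+\lambda$. Together with Theorem \ref{main}, this proves Theorem \ref{sharp}. \qed

\begin{thebibliography}{99}

\bibitem{ALP} M.~Audin, F.~Lalonde and L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem{BC} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem{BP} J.~Brendel and A.~Piccirilli, \emph{Lagrangian tori in the three-dimensional quadric and mirror symmetry}, arXiv:2611.10108.

\bibitem{CPU} K.~Chan, D.~Pomerleano and K.~Ueda, \emph{Lagrangian torus fibrations and homological mirror symmetry for the conifold}, Comm. Math. Phys. 341 (2016).

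\bibitem{Ch} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998).

\bibitem{CKO} Y.~Cho, Y.~Kim and Y.-G.~Oh, \emph{Lagrangian fibers of Gelfand--Cetlin systems}, arXiv:1704.07213.

\bibitem{DM} T.~Dyckerhoff and D.~Murfet, \emph{Pushing forward matrix factorizations}, Duke Math. J. 162 (2013).

\bibitem{ES} T.~Ekholm and V.~Shende, \emph{Skeins on branes}, arXiv:1901.08027.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{FOOO2} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Displacement of polydisks and Lagrangian Floer theory}, J. Symplectic Geom. 11 (2013).

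\bibitem{La} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem{Liu} C.-C.~M.~Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^1$-equivariant pair}, arXiv:math/0210257.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem{OU} J.~Oakley and M.~Usher, \emph{On certain Lagrangian submanifolds of $S^2\times S^2$ and $\C P^n$}, Algebr. Geom. Topol. 16 (2016).

\bibitem{Oh1} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993); addendum, 48 (1995).

\bibitem{Oh2} Y.-G.~Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996).

\bibitem{Se} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, EMS, 2008.

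\bibitem{Su} Y.~Sun, \emph{Displacement energy of Lagrangian 3-spheres}, arXiv:1911.03516.

\bibitem{TV} D.~Tonkonog and R.~Vianna, \emph{Low-area Floer theory and non-displaceability}, arXiv:1511.00891.

\bibitem{U} M.~Usher, \emph{Observations on the Hofer distance between closed subsets}, arXiv:1409.2577.

\end{thebibliography}

\end{document}
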